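# On the uniqueness of the limit cycle of a long negative feedback loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** A negative feedback loop with an unstable equilibrium, such as the Goodwin oscillator, has a periodic orbit. Whether this orbit is unique is a long-standing question.

In this paper we answer it for long loops. For every odd sigmoid feedback there is exactly one slowly oscillating periodic orbit at every gain above the Hopf threshold, provided the number of stages exceeds an absolute constant. For every Hill feedback with gain larger than one, the same holds for all sufficiently long loops. The rates need not be equal. The orbit is exponentially stable and attracts an explicit cone, on which there is consequently a contraction metric.

## 1. Introduction

Deciding whether an oscillator has one limit cycle, and which solutions it attracts, is difficult outside the plane. We consider the negative feedback loop
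$$\dot x_j=a_j(x_{j-1}-x_j),\quad j=1,\dots,n,\qquad x_0=f(x_n),\tag{1.1}$$
where $n\ge3$, $a_j>0$ and $f'<0$. For $f(u)=\alpha/(1+u^m)$ this is the Goodwin oscillator [9], after rescaling the variables.

Contraction metrics, going back to Borg [2], are designed for such questions. Giesl [8] showed that the basin of an exponentially stable periodic orbit carries a contraction metric which solves a linear matrix-valued PDE. Solving this PDE numerically treats one system at a time. For a whole family, the stability and the uniqueness of the orbit have to be established by other means.

Periodic orbits of (1.1) were obtained by Hastings, Tyson and Webster [11], and Mallet-Paret and Smith [16] proved a Poincaré–Bendixson theorem. Recent work [12, 13] describes solutions which converge to some periodic orbit, but does not give uniqueness. Hastings [10] studied uniqueness for a third-order system.

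More is known for scalar equations with memory. Cao [3] and Krisztin and Walther [14] proved uniqueness for delay equations by comparing an orbit with a scaled orbit. Chow, Diekmann and Mallet-Paret [4] treated an integral equation with odd feedback and a symmetric kernel, where symmetry fixes the period. Square waves and their transition layers were analyzed in [15, 5].

In this paper we prove uniqueness for (1.1) when no stage dominates. Define
$$\mu=\sum_j a_j^{-1},\qquad \sigma^2=\sum_j a_j^{-2},\qquad \epsilon=\frac{\max_j a_j^{-1}}{\sigma}.$$
If the rates differ by at most a factor $R$, then $\epsilon\le R/\sqrt n$. Our hypothesis is that $\epsilon$ is small. For odd feedback the bound on $\epsilon$ is absolute, so that one theorem covers the Hopf bifurcation, the relay limit and everything in between.

The kernel of (1.1) is never symmetric, and the period is unknown. The main new step is to show that a degenerate orbit can only be deformed by a scaling followed by a monotone change of time. The monotonicity gives estimates which do not depend on $f$.

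The paper is organized as follows. Section 2 collects properties of slowly oscillating orbits. Section 3 treats odd feedback, and Section 4 treats feedback without symmetry, including the Goodwin oscillator. Section 5 states what remains open.

## 2. Slow oscillation

Let $f\in C^1(\mathbb R)$ with $f'<0$, and shift the equilibrium so that $f(0)=0$. We write $v_j=\dot x_j$, $u=x_n$ and $v=v_n$. Both $\mathbf v$ and the difference of two solutions satisfy a system
$$\dot y_j=a_j(y_{j-1}-y_j),\qquad y_0=-q(t)y_n,\qquad q>0.\tag{2.1}$$
The variational equation is the case $q=-f'(u)$.

Let $K$ be the closed cone of vectors $(y_1,\dots,y_n)$ with at most one sign change, zeros being deleted. A non-constant periodic orbit is *slowly oscillating* if it lies in $K$. It is *non-degenerate* if its Floquet multiplier $1$ is algebraically simple. Set
$$P(\lambda)=\prod_j(1+\lambda/a_j),\qquad \Theta(\omega)=\sum_j\arctan(\omega/a_j).$$
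Define $\omega_c$ by $\Theta(\omega_c)=\pi$, and let $q_c=|P(i\omega_c)|$.

The eigenvalues of the equilibrium solve $P(\lambda)=f'(0)$. As $|f'(0)|$ increases, they cross the imaginary axis transversally from left to right. The first crossing is the simple pair $\pm i\omega_c$, at $|f'(0)|=q_c$.

We use three known results.

* **(A)** [16] For a non-zero solution of (2.1), the number $N$ of sign changes in $(y_0,\dots,y_n)$ is defined except at isolated times. It is odd and non-increasing, and it drops whenever two consecutive components vanish together. The flow maps $K\setminus\{0\}$ into the interior of $K$.
* **(B)** [7] A matrix which maps $K\setminus\{0\}$ into the interior of $K$ has an invariant plane in $K$ and an invariant complement which meets $K$ only in $0$. The eigenvalues on the plane are strictly larger in modulus than the others.
* **(C)** [13, Theorem 2] If $f\in C^2$ is bounded and $|f'(0)|>q_c$, then every solution of (1.1) starting in $K\setminus\{0\}$ converges to a non-constant periodic orbit.

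**Lemma 2.1.** *Let $\mathbf x$ be a non-constant solution of minimal period $T=2\pi/\omega$.*

1. *For $1\le j\le n$, each of $x_j$ and $v_j$ has exactly two zeros per period, and they are simple.*
2. *We have $N(\mathbf x)=N(\mathbf v)=:N$ and $|\Theta(\omega)-N\pi|<\pi$. In particular, the orbit is slowly oscillating if and only if $\Theta(\omega)<2\pi$.*
3. *If $f$ is odd, then $\mathbf x(t+T/2)=-\mathbf x(t)$.*

**Proof.** By (A), the components of a non-zero periodic solution of (2.1) have no double zeros. Apply this to $\mathbf x$, $\mathbf v$ and $\mathbf x(\cdot+s)-\mathbf x$. It follows that $(x_j,v_j)$ traces a regular Jordan curve. Its tangent turns by $-\pi$ between consecutive zeros of $v_j$, so there are two such zeros per period. If some $x_j$ had constant sign, following the loop would give $u\equiv0$. This proves 1.

For $\mathbf y=\mathbf x$ or $\mathbf v$, the zeros of $y_{j-1}$ and $y_j$ alternate. Follow a zero from $j=0$ to $j=n$, passing each time to the next zero of the next component. Counting the chains of zeros which straddle a given time shows that we arrive $N(\mathbf y)$ zeros later.

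Between an upward zero of $x_j$ and its next maximum we have $x_{j-1}>x_j>0$, and $v_{j-1}<0$ at that maximum. Hence a chain of maxima stays within one chain of positive lobes of $\mathbf x$. This gives $N(\mathbf x)=N(\mathbf v)$.

Let $s_j$ be the midpoints of a chain of positive lobes of the $v_j$. Then $0<s_j-s_{j-1}<T/2$ and $s_n-s_0=NT/2$. As $v_j$ has mean zero, $\int_0^Tv_j\cos\omega(t-s_j)\,dt>0$. Its first Fourier coefficient therefore has argument $-\omega s_j-\beta_j$ with $|\beta_j|<\pi/2$. By (2.1),
$$\omega(s_j-s_{j-1})+\beta_j-\beta_{j-1}=\arctan(\omega/a_j)\pmod{2\pi}.$$
The left-hand side lies in $(-\pi,2\pi)$, so equality holds. Summing proves 2.

For odd $f$, the curve $(u,v)$ and its reflection in the origin surround the origin and enclose equal areas, so they meet. Thus the last component of $\mathbf x+\mathbf x(\cdot+s)$ has a double zero for some $s$. This solution of (2.1) must vanish, which proves 3. $\square$

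**Lemma 2.2.** *A slowly oscillating orbit has multipliers $1$ and $\nu>0$, and all other multipliers have modulus less than $\min(1,\nu)$. If $\nu=1$, the variational equation has a solution $\mathbf y$ with $\mathbf y(t+T)-\mathbf y(t)$ a constant multiple of $\mathbf v(t)$, such that*
$$W_j:=v_j\dot y_j-\dot v_jy_j,\qquad 1\le j\le n,$$
*is positive and $T$-periodic. For odd $f$ it is $T/2$-periodic.*

**Proof.** The eigenvector $\mathbf v(0)\in K$ of the monodromy matrix lies in the plane of (B). We use the second compound equation, cf. [17]. For any solution $\mathbf y$, the minors $Z_{ij}=v_jy_i-v_iy_j$, $i<j$, satisfy
$$\dot Z_{ij}=-(a_i+a_j)Z_{ij}+a_iZ_{i-1,j}+a_jZ_{i,j-1},\qquad Z_{0j}=qZ_{jn},\quad Z_{jj}=0.$$
This system is cooperative and irreducible. Its Perron solution corresponds to the plane of (B), and has multiplier $\nu$. Finally, $W_j=a_jZ_{j-1,j}$, and $q$ is $T/2$-periodic if $f$ is odd. $\square$

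**Lemma 2.3.**

1. *Let $f_s$ depend continuously in $C^1$ on $s$ in an interval. Suppose that all slowly oscillating orbits are non-degenerate. Suppose also that, locally uniformly in $s$, their periods and amplitudes are bounded and their amplitudes are bounded away from zero. Then their number is finite and independent of $s$.*
2. *Under the assumptions of (C), suppose that there is at most one slowly oscillating orbit and that it is non-degenerate. Then it exists, is exponentially stable and attracts $K\setminus\{0\}$.*

**Proof.** A non-constant limit of slowly oscillating orbits is slowly oscillating, and the minimal periods converge by Lemma 2.1. These orbits lie in the interior of $K$. Thus 1 follows from compactness and the implicit function theorem.

In 2, existence and attraction follow from (C). If $\nu>1$, the orbit would be a hyperbolic saddle, which cannot attract an open set. $\square$

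From now on we rescale time so that $\sigma=1$. Then $\mu\ge1/\epsilon$. Since $\arctan z\ge z/(1+z)$, Lemma 2.1 shows that every slowly oscillating orbit satisfies
$$T>\mu-2\pi\epsilon.\tag{2.2}$$
The same inequality gives $\omega_c\to0$, and hence $q_c\le e^{\omega_c^2/2}\to1$, as $\epsilon\to0$.

Let $k$ be the convolution of the densities $a_je^{-a_jt}1_{t>0}$, and let $\rho(s)=k(\mu+s)$. Periodic solutions satisfy
$$u(\cdot+\mu)=\rho*f(u).\tag{2.3}$$

**Lemma 2.4.** *Let $\gamma$ be the standard Gaussian density. Then $\eta:=\sup_s e^{2|s|}|\rho(s)-\gamma(s)|$ tends to zero as $\epsilon\to0$.*

The proof is given in the Appendix.

## 3. Odd feedback

We call $F\in C^2(\mathbb R)$ an *odd sigmoid* if it is odd and bounded, $F'>0$, and $e(u)=uF'(u)/F(u)$ satisfies $e'(u)<0$ for $u>0$. This is the type of condition used in [3, 14]. Examples are $\tanh$, $\arctan$, $\operatorname{erf}$ and $u/\sqrt{1+u^2}$, with arbitrary positive scalings.

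As $e(0)=1$, we have $e(u)<1$ for $u\ne0$, and both $F(u)/u$ and $F'(u)$ decrease strictly for $u>0$. The function $F(u)-uF'(u)$ is odd and strictly increasing.

**Theorem 3.1.** *There is an absolute constant $\epsilon_0>0$ with the following property. Let $\epsilon\le\epsilon_0$ and $f=-F$, where $F$ is any odd sigmoid.*

*If $F'(0)\le q_c$, then (1.1) has no slowly oscillating periodic orbit. If $F'(0)>q_c$, it has exactly one. This orbit is exponentially stable and attracts $K\setminus\{0\}$.*

**Proof.** In Steps 1 to 5 we fix a slowly oscillating orbit and write
$$c=T/2,\qquad \Psi=F(u),\qquad q=F'(u),\qquad h=\Psi-qu.$$
Steps 1 and 2 hold for every loop and describe a degenerate orbit. Steps 3 and 4 provide estimates for small $\epsilon$. In Step 5 we exclude degeneracy, and in Step 6 we count the orbits.

**Step 1: $B_j:=v_j^2-x_j\dot v_j\ge0$ for $0\le j\le n$**

We adapt the scaling argument of [3, 14]. The curve $(x_j,v_j)$ is centrally symmetric, and its upper half is the graph of a function $\phi_j$. For large $\kappa$,
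$$\phi_j(\xi)<\kappa\,\phi_j(\xi/\kappa)\quad\text{for all } j \text{ and all }|\xi|\le\max x_j.\tag{3.1}$$
Let $\kappa_*\ge1$ be the least number such that (3.1) holds for all $\kappa>\kappa_*$.

Suppose $\kappa_*>1$. Then some curve touches its $\kappa_*$-fold dilation, necessarily off the horizontal axis. If $j\ge1$, tangency gives times $t_1,t_2$ with
$$\kappa_*(x_j,v_j,\dot v_j)(t_1)=(x_j,v_j,\dot v_j)(t_2).$$
By (1.1), the curves with index $j-1$ meet as well, and therefore touch. We eventually reach $j=0$. Writing $(u_i,w_i)=(u,v)(t_i)$, we obtain
$$\kappa_*F(u_1)=F(u_2),\qquad \kappa_*F'(u_1)w_1=F'(u_2)w_2\neq0.$$
By symmetry we may assume $w_1,w_2>0$.

If $u_1=0$, then $u_2=0$ and $w_1=w_2$, which is impossible. Otherwise $\kappa:=u_2/u_1>\kappa_*$ and $w_2/w_1=\kappa\, e(u_1)/e(u_2)>\kappa$. This contradicts (3.1) for $j=n$.

Hence $\kappa_*=1$. Differentiating at $\kappa=1$ gives $\phi_j-\xi\phi_j'\ge0$, which is the claim.

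**Step 2: degeneracy produces a monotone change of time**

**Lemma 3.2.** *If the orbit is degenerate, there are $b\ge0$ and a continuous non-decreasing function $\tau$, with $\tau(t+c)=\tau(t)+b$, such that*
$$\tau v=-k*(\tau\dot\Psi+h).\tag{3.2}$$

**Proof.** Take $\mathbf y$ from Lemma 2.2. The Wronskian of $v_0$ and $y_0$ is $W_0=q^2W_n$. Let $r$ be the minimum of the $c$-periodic functions $B_j/W_j$ over all times and all $0\le j\le n$. Then $\mathbf d=\mathbf x-r\mathbf y$ satisfies
$$\dot d_j=a_j(d_{j-1}-d_j),\qquad d_0=-qd_n-h,\tag{3.3}$$
$$v_j\dot d_j-\dot v_jd_j=B_j-rW_j\ge0.\tag{3.4}$$
Both statements remain true if we subtract a multiple of $\mathbf v$ from $\mathbf d$. We say that there is *contact* at $(j,t)$ if equality holds in (3.4).

We first show that there is contact at some $(j,t)$ with $j\ge1$ and $v_j(t)=0$. Suppose not. Given a contact at $(j,t)$ with $j\ge1$, subtract a multiple of $\mathbf v$ so that $d_j(t)=0$. As (3.4) has a minimum at $t$, we get $\dot d_j(t)=\ddot d_j(t)=0$. Hence $d_{j-1}(t)=\dot d_{j-1}(t)=0$, and there is contact at $(j-1,t)$. We thus obtain a contact at $(0,t)$.

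For $u\ne0$, a direct calculation and Step 1 give
$$B_0=\frac{q^2B_n}{e(u)}-\frac{F(u)^2e'(u)}{u}\,v^2>q^2B_n .$$
So $u(t)=0$. There $B_0=q^2B_n$, and we also have contact at $(n,t)$. Repeating the descent from $j=n$ shows that $\mathbf d(t)=0$, after subtracting one multiple of $\mathbf v$.

By variation of constants in (3.3), $d_n$ has the sign of $-h$ just after $t$, which is the sign of $-v$. Thus $d_n/v$ passes from zero to negative values. This contradicts (3.4).

Now take a contact with $j\ge 1$ and $v_j(t)=0$. By periodicity, $d_j$ vanishes at all zeros of $v_j$. Therefore $\tau=d_j/v_j$ is continuous, and $\dot\tau=(B_j-rW_j)/v_j^2$ is non-negative and $c$-periodic.

Suppose $j<n$. Put $a=a_{j+1}$, and let $t_1$ be a maximum point of $x_{j+1}$. As $\mathbf d$ grows at most linearly, integration by parts gives
$$d_{j+1}(t_1)=-\int_{-\infty}^{t_1}e^{-a(t_1-s)}\dot\tau v_{j+1}\,ds
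=-\frac1{1+e^{-ac}}\int_{t_1-c}^{t_1}e^{-a(t_1-s)}\dot\tau v_{j+1}\,ds\le0 .$$
But (3.4) gives $d_{j+1}(t_1)\ge0$. Hence there is contact at $(j+1,t_1)$.

By induction we may take $j=n$. Then $d_n=\tau v$, and (3.2) is the identity $d_n=k*d_0$. $\square$

**Step 3: smoothing causes no cancellation**

Let $\epsilon$ be small, so that $c$ is large by (2.2). All implicit constants below are absolute. We use the norm and scalar product of $L^2(0,c)$. For $g$ with $g(t+c)=-g(t)$, define
$$[g]=\|E*|g|\|,\qquad E(s)=e^{-|s|}.$$
Since $E\le E*E$, every kernel with $|w|\le E$ satisfies
$$\||w|*|g|\|\le[g],\qquad \langle |w|*|g|,|\tilde g|\rangle\le[g][\tilde g].\tag{3.5}$$

Suppose that $g$ is non-negative and unimodal on a half period. Use the angle $\theta\in[0,\pi]$ on this half period, with the peak at $\theta_0$. Each superlevel set is an interval $I$ whose midpoint is within $\pi/4$ of $\theta_1=\theta_0/2+\pi/4$. Hence $\int_I\cos(\theta-\theta_1)\,d\theta\ge\sqrt2\,|I|/\pi$. Integrating over the levels gives
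$$\int_0^c|g|\le\frac{\pi}{\sqrt2}\,|\hat g|,\qquad \hat g:=\int_0^cg(t)e^{-i\omega t}dt.\tag{3.6}$$

Let $U=\max u$ and $p=F(U)/U$. We have $p|u|\le|\Psi|$ and $|\hat\Psi|=|P(i\omega)\hat u|\le e^{\omega^2/2}\int_0^c|u|$. So (3.6) gives $p\le3$, and concavity yields
$$F(U)-F(\xi)\le6\,(U-\xi)\qquad\text{for }|\xi|\le U.\tag{3.7}$$

**Lemma 3.3.** *For small $\epsilon$ we have $[\dot\Psi]\lesssim\|\gamma*\dot\Psi\|$ and $[h]\lesssim\|\gamma*h\|$.*

**Proof.** Let $g$ be either function. It changes sign exactly on a set $t_0+c\mathbb Z$. Let $1\le L\le c/10$ and $m(t)=\int_{t-1}^{t+1}|g|$. For either choice of the positive or negative part $g_\pm$,
$$m(t)\lesssim|\gamma*g(t)|+\int_{t-L}^{t+L}g_\pm+e^{-L}(E*|g|)(t).$$
Let $G$ be the part of a half period at distance at least $L$ from $t_0+c\mathbb Z$. Let $J$ be the smaller of the integrals of $|g|$ over $[t_0-2L,t_0]$ and $[t_0,t_0+2L]$. With $S=\|\gamma*g\|+e^{-L}[g]$, we obtain
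$$\|m\|_{L^2(G)}\lesssim S,\qquad [g]\lesssim\|m\|\lesssim S+\sqrt L\,J.$$

For $g=\dot\Psi$, take $t_0$ to be a maximum point of $u$. By (3.7) and (2.3),
$$J\lesssim\sqrt L\,\|v\|=\sqrt L\,\|\rho*\dot\Psi\|\lesssim\sqrt L\,\bigl(\|\gamma*g\|+\eta[g]\bigr).$$

For $g=h$, the lobes are unimodal. On one side of $t_0$, therefore, $|h|$ increases with the distance from $t_0$ over a length $c/2$. Then $J$ is at most the integral of $|h|$ over the points of that side at distance between $2L$ and $4L$. Thus $J\lesssim\sqrt L\,\|m\|_{L^2(G)}$.

In both cases $[g]\lesssim L\|\gamma*g\|+L(e^{-L}+\eta)[g]$. Choose $L$ large and then $\epsilon$ small. $\square$

Set $Q=[\dot\Psi]^2$. The Fourier multiplier of $\gamma$ lies in $[0,1]$, so
$$D:=\langle\dot\Psi,\gamma*\dot\Psi\rangle\ge\|\gamma*\dot\Psi\|^2\gtrsim Q>0.\tag{3.8}$$

**Step 4: $c=\mu+O(\eta)$**

Let $A(s)=\langle\dot\Psi,\Psi(\cdot+s)\rangle$, so that $A(s+c)=-A(s)$. Let $t_+(\xi)$ and $t_-(\xi)$ be the times at which $\Psi$ rises and falls through the level $\xi$. Then
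$$A(s)=\tfrac12\int\bigl(\Psi(t_+(\xi)+s)-\Psi(t_-(\xi)+s)\bigr)\,d\xi .$$
On the circle there are exactly two arcs of a given length whose ends have equal values of $\Psi$: one superlevel arc and one sublevel arc. Hence the integrand vanishes only for $s\in c\mathbb Z$. It is positive for small $s>0$, so $A>0$ on $(0,c)$.

Convolution with $ae^{-at}1_{t>0}$ preserves the property of being antiperiodic with exactly one zero per half period. Indeed, $e^{at}$ times the output is strictly monotone on each lobe of the input. Consequently
$$H(s):=(\rho*A)(s)=\langle\dot\Psi,(\rho*\Psi)(\cdot+s)\rangle$$
has this property, and its upward zeros form one coset of $2c\mathbb Z$.

By (2.3), $u=(\rho*\Psi)(\cdot+c-\mu)$. Thus $H(c-\mu)=\langle\dot\Psi,u\rangle=0$ and $H'(c-\mu)=\langle\dot\Psi,v\rangle>0$.

On the other hand, $\gamma*A$ vanishes at $0$ and has derivative $D$ there. Its second derivative is $O(Q)$ on $[-1,1]$ by (3.5). The primitive of $\rho-\gamma$ is $O(\eta E)$, so (3.5) also gives
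$$H(s)=Ds+O\bigl((s^2+\eta)Q\bigr),\qquad |s|\le1.$$
By (3.8), $H$ has an upward zero of size $O(\eta)$. So $\mu=(2l+1)c+O(\eta)$ for an integer $l\ge0$, and (2.2) forces $l=0$.

**Step 5: the orbit is non-degenerate**

Suppose that it is degenerate. By Step 4, $\varrho(s):=k(c+s)$ satisfies $|\varrho(s)-\gamma(s)|\lesssim\eta e^{-2|s|}$. We have $v=\varrho*\dot\Psi$, and (3.2) becomes
$$\varrho*h=b\,v+\int\varrho(s)\bigl(\tau(t)-\tau(t-s)\bigr)\dot\Psi(t-s)\,ds.\tag{3.9}$$
Since $\tau$ is monotone,
$$|\tau(t)-\tau(t-s)|\le b\,(1+|s|).$$
Hence $\|\varrho*h\|\lesssim b\sqrt Q$. Lemma 3.3 gives $[h]\lesssim b\sqrt Q+\eta[h]$, and so $[h]\lesssim b\sqrt Q$. In particular, $b>0$.

Take the scalar product of (3.9) with $\dot\Psi$. As $h$ is an odd function of $u$, we have $\langle v,h\rangle=0$. Since $\gamma$ is even, (3.5) gives
$$\langle\dot\Psi,\varrho*h\rangle=\langle v,h\rangle+O(\eta\sqrt Q\,[h])=O(\eta bQ).$$
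The first term on the right of (3.9) contributes $bD+O(\eta bQ)$. The second contributes $\int\varrho(s)I(s)\,ds$, where
$$I(s)=\int_0^c\bigl(\tau(t)-\tau(t-s)\bigr)\dot\Psi(t)\dot\Psi(t-s)\,dt .$$
The integrand is $c$-periodic in $t$, so $I$ is odd. We may therefore replace $\varrho$ by $\varrho-\gamma$, and this contribution is $O(\eta bQ)$.

Altogether $D=O(\eta Q)$. This contradicts (3.8) when $\epsilon$ is below an absolute constant $\epsilon_0$.

**Step 6: counting the orbits**

Steps 1 to 5 apply to $\theta F$ for every $\theta>0$. The periods are bounded by Step 4, and $|x_j|\le\theta\sup F$. Put $\theta_c=q_c/F'(0)$.

Suppose that slowly oscillating orbits shrink to $0$ as $\theta\to\theta_*$. Then $P(i\omega)\hat u=-\theta\,\widehat{F(u)}$ and (3.6) imply $P(i\omega)\to-\theta_*F'(0)$. Since $\Theta(\omega)<2\pi$, this forces $\omega\to\omega_c$ and $\theta_*=\theta_c$. By Lemma 2.3, the number of orbits is constant on $(0,\theta_c)$ and on $(\theta_c,\infty)$.

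For $\theta F'(0)<1$, (2.3) excludes periodic orbits. So there is no slowly oscillating orbit for $\theta<\theta_c$. There is none at $\theta_c$ either, since it would persist for smaller $\theta$.

As $\theta\downarrow\theta_c$, all slowly oscillating orbits therefore shrink to $0$, with $\omega\to\omega_c$. By the Hopf bifurcation theorem [6], the small periodic orbits with frequency near $\omega_c$ form a single arc. They are slowly oscillating by Lemma 2.1, and hence non-degenerate. Thus $\theta$ is locally injective, and so monotone, along this arc.

It follows that there is at most one slowly oscillating orbit for $\theta$ slightly above $\theta_c$, and hence for all $\theta>\theta_c$. Part 2 of Lemma 2.3 completes the proof. $\square$

## 4. General feedback

Let $\mathcal C$ be the class of $f\in C^1(\mathbb R)$ with the following properties:

* $f'<0$, $f(0)=0$ and $f'(0)<-1$;
* $f\circ f$ has exactly two non-zero fixed points $\xi_-<0<\xi_+$;
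* $f'(\xi_-)f'(\xi_+)<1$.

By (2.3), every periodic solution satisfies $\max u\le f(f(\max u))$ and $\min u\ge f(f(\min u))$. Hence it takes its values in $[\xi_-,\xi_+]$.

**Theorem 4.1.** *Let $f\in\mathcal C$ be bounded and $C^2$. There is $\epsilon_1(f)>0$ such that, for $\epsilon\le\epsilon_1(f)$, system (1.1) has exactly one slowly oscillating periodic orbit. This orbit is exponentially stable and attracts $K\setminus\{0\}$.*

**Proof.** In Step 1 we join $f$ to an odd sigmoid. In Steps 2 and 3 we show that the orbits along this path are square waves, as in [15, 5]. In Step 4 we prove non-degeneracy and apply Theorem 3.1.

**Step 1: a path in $\mathcal C$**

On $[0,\xi_+]$, put $g_+=-f$ and $g_-=-f^{-1}$. These increasing $C^1$-diffeomorphisms determine $f$ on $[\xi_-,\xi_+]$. The conditions defining $\mathcal C$ become
$$g_\pm(0)=0,\qquad g_+'(0)g_-'(0)=1,\qquad g_+'(0)>1,\qquad g_+>g_-\text{ on }(0,\xi_+),$$
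$$g_+(\xi_+)=g_-(\xi_+),\qquad g_+'(\xi_+)<g_-'(\xi_+).$$
Let $\tilde g_\pm$ belong to $\tilde f(\xi)=-\xi_+\tanh\xi/\tanh\xi_+$. The pairs $g_\pm^{1-s}\tilde g_\pm^{\,s}$, $0\le s\le1$, are $C^1$ and satisfy the same conditions.

Extend the corresponding maps by their tangent lines. This gives a continuous path $f_s$ in $\mathcal C$. The maps $f_0$ and $f_1$ produce the same periodic orbits as $f$ and $\tilde f$, respectively.

We will show that, for small $\epsilon$ and all $s$, the slowly oscillating orbits are non-degenerate, have $T\le3\mu$, and have amplitudes bounded away from zero.

If this fails, there is a sequence of counterexamples with $\epsilon\to0$ and convergent $s$. We drop the sequence index, pass to subsequences freely, and write $f$ also for the limiting map.

If $\max|u|\to0$, we divide $u$ by $\max|u|$ and rescale the feedback accordingly. The limiting map is then $\xi\mapsto f'(0)\xi$, and we call this the *linear case*. In either case we may now assume $\max|u|\ge\delta_0>0$. By (2.3) we may also assume $\max u\geq\delta_0$, after decreasing $\delta_0$.

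**Step 2: $2\mu$ is within a bounded distance of $T\mathbb Z$**

By (2.3),
$$u(\cdot+2\mu)=\rho*f(\rho*f(u)).\tag{4.1}$$
For small $\delta>0$, the set $I_\delta=\{u>\delta\}$ is a proper arc of $\mathbb R/T\mathbb Z$.

Suppose that its length tends to infinity for some $\delta$. Since $f(f(\delta))>\delta$, there is a fixed $L$ such that $u(t+2\mu)>\delta$ whenever $[t-L,t+L]\subset I_\delta$. So the arc, shortened by $L$ at both ends and shifted by $2\mu$, lies in $I_\delta$. This proves the claim.

Otherwise the length is bounded for each $\delta$. Fix $\delta$ with $f(f(\delta))<\delta_0$, and let $t_1$ be a maximum point of $u$. By (4.1), $t_1-2\mu$ is within a bounded distance of $I_\delta$. As $t_1\in I_\delta$, the claim follows again.

By (2.2), we may assume $lT-2\mu\to z\in\mathbb R$, with $l\in\{1,2\}$. In particular, $T\le3\mu$ eventually.

**Step 3: the orbits are square waves**

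Call a locally uniform limit of translates of $u$ a *profile*. Translates are precompact by (2.3) and Lemma 2.4. Every profile $w$ satisfies
$$w=(\mathcal S^2w)(\cdot+z),\qquad \mathcal Sw:=\gamma*f(w),\tag{4.2}$$
and $\mathcal Sw$ is again a profile. Profiles are analytic and have at most three monotone pieces. Their limits at $\pm\infty$ are fixed points of $f\circ f$, and these constants are profiles too.

Assume $z\le0$; the other case follows by reflecting $t$. We claim that no non-zero profile tends to $0$ at $+\infty$. This is a spreading argument in the spirit of [18].

Suppose that $w$ does. Say it is positive and decreasing on $[t_1,\infty)$; the negative case is the same. For large $t$, the contribution of $(-\infty,t_1)$ to $\mathcal Sw(t)$ is negligible compared with that of $[t_1,\infty)$, because $\gamma$ is Gaussian. As $|f'(0)|>1$, there is an even, compactly supported kernel $\Gamma\ge0$ of mass larger than one such that $-\mathcal Sw\ge\Gamma*w$ for large $t$.

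Apply the same estimate to $\mathcal Sw$. With (4.2) and $z\le0$, this gives $w\ge\Gamma*\Gamma*w$ for large $t$. Let $\chi$ be one positive lobe of a cosine, placed far to the right. If the lobe is wide enough, then $\Gamma*\Gamma*\chi\ge\kappa\chi$ with $\kappa>1$. Hence $\int\chi w\ge\kappa\int\chi w>0$, which is absurd. The claim is proved.

In the linear case every profile tends to $0$, and there is a non-zero profile. So that case does not occur.

Next, $0$ is not a profile. Otherwise $u\to0$ on intervals of growing length. For a small $\delta$, centre $u$ at the last time before such an interval at which $|u|=\delta$. This produces a non-zero profile with $|w|\le\delta$ on $[0,\infty)$, and hence with $w(+\infty)=0$.

Thus the limits of profiles lie in $\{\xi_-,\xi_+\}$. Both constants are profiles, since $\mathcal S$ exchanges them. In particular, both lobes of $u$ have lengths tending to infinity.

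Place an upward zero of $u$ at $t=0$, and let $w$ be the resulting profile. Then $w(\pm\infty)=\xi_\pm$, and $\xi_-<w<\xi_+$ by (4.2). So the extrema of $u$ move off to infinity, and $w$ is monotone. Differentiating (4.2) gives $w'>0$.

The same reasoning applies at the downward zeros. These lie within a bounded distance of $\mu+T\mathbb Z$, because $\mathcal Sw$ has a zero. By unimodality, $u$ is uniformly close to $\xi_-$ or $\xi_+$ far from its zeros.

**Step 4: non-degeneracy**

Define the positive operator
$$\mathcal Ay=\Bigl(\rho*\bigl[f'(u(\cdot+\mu))\;\rho*(f'(u)y)\bigr]\Bigr)(\cdot+lT-2\mu).$$
We have $\mathcal Av=v$. By Step 3 and $f'(\xi_-)f'(\xi_+)<1$, there are fixed $L$ and $\theta<1$ such that $\mathcal A1\le\theta$ at distance at least $L$ from the zeros of $u$.

The functions $v$ are uniformly bounded by (2.3), since $f(u)$ has bounded variation per period. They converge locally uniformly to $w'$.

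Suppose that the orbits are degenerate. Lemma 2.2 gives a last component $y\not\equiv0$ with $y(t+T)=y(t)-bv(t)$ for some $b\in\mathbb R$. After subtracting a multiple of $v$, we have $y(0)=0$. The variational equation yields
$$y-\mathcal Ay=lb\,v .$$
Normalize so that $b\ge0$ and $b+\max_{[0,T]}|y|=1$. Then $|y(t)|\le C(1+|t|/T)$. In the limit we obtain a bounded function $y_\infty$ with
$$y_\infty-\mathcal A_\infty y_\infty=lb_\infty w',\qquad y_\infty(0)=0 .$$
Here $\mathcal A_\infty$ has a strictly positive kernel, $\mathcal A_\infty w'=w'$, and $\mathcal A_\infty1\le\theta$ outside $[-L,L]$.

Choose the least $\beta$ such that $Y=y_\infty+\beta w'\ge0$ on $[-L,L]$. We have $Y\ge\mathcal A_\infty Y$. If $\inf Y<0$, this would give $\inf Y\ge\theta\inf Y$, so $Y\ge0$ everywhere. At a zero of $Y$ in $[-L,L]$,
$$0=\mathcal A_\infty Y+lb_\infty w'.$$
Hence $Y\equiv0$ and $b_\infty=0$. As $y_\infty(0)=0$, we get $y_\infty\equiv0$.

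Thus $b\to0$, and $y\to0$ on bounded neighbourhoods of $0$ and $T$. By $y(\cdot+\mu)=\rho*(f'(u)y)$, the same holds around the downward zero in $[0,T]$. Everywhere else in $[0,T]$ we have $|y|\le\theta+o(1)$. This contradicts the normalization.

We have proved the assertion of Step 1. By Lemma 2.3, $f$ and $\tilde f$ produce the same number of slowly oscillating orbits. For small $\epsilon$ we have $q_c<\min(|f'(0)|,|\tilde f'(0)|)$, so this number is one by Theorem 3.1. Part 2 of Lemma 2.3 completes the proof. $\square$

**Corollary 4.2 (Goodwin oscillator).** *Let $f(u)=\alpha/(1+u^m)$ with $m>1$ and $\alpha>m(m-1)^{-(m+1)/m}$, and let $\mathbf x_*$ be the equilibrium. For every $R\ge1$ there is $n_0$ with the following property. If $n\ge n_0$ and $\max a_j\le R\min a_j$, then (1.1) has exactly one periodic orbit in $(\mathbf x_*+K)\cap\mathbb R^n_{\ge0}$. It is exponentially stable and attracts all of this set except $\mathbf x_*$.*

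**Proof.** The condition on $\alpha$ says that $f'<-1$ at the fixed point of $f$. The Schwarzian derivative of $f$ is $(1-m^2)/(2u^2)<0$, so $(f\circ f)'$ has no local minimum on $(0,\infty)$. It follows that $f\circ f$ has exactly one further fixed point on each side, with derivative less than one.

Let $J=[\delta,2\alpha]$ with $0<\delta<f(2\alpha)$. Every non-negative solution enters $J^n$ and stays there. Extend $f|_J$ to a $C^2$ function on $\mathbb R$ with negative derivative and values in $J$. After shifting the equilibrium, Theorem 4.1 applies. $\square$

For all remaining values of $\alpha$ and $m\ge1$, the map $f$ has no two-cycle, and the equilibrium is globally stable for every loop [1]. Thus, for each such Hill function, the number of slowly oscillating orbits of all sufficiently long loops with comparable rates is now known.

Finally, we return to contraction metrics. By [8, Theorems 3.1 and 4.2], the matrix-valued PDE of that paper has a unique normalized solution on the basin of any exponentially stable periodic orbit of a $C^2$ system, and this solution is a contraction metric. Hence we have the following.

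**Corollary 4.3.** *Under the assumptions of Theorem 4.1, or of Theorem 3.1 with $F'(0)>q_c$, system (1.1) has a contraction metric on an open set containing $K\setminus\{0\}$.*

## 5. Conclusions

We have shown that a long negative feedback loop has a single slowly oscillating limit cycle, and that its basin contains an explicit cone. For odd sigmoids, the required length depends neither on the shape of the feedback nor on its gain.

These results do not settle the uniqueness problem for all loops. We have not computed $\epsilon_0$, and $\epsilon_1$ depends on $f$. In particular, short loops such as the three-variable Goodwin model with Hill feedback are not covered. Nor do we count rapidly oscillating orbits, which lie outside $K$.

Lemma 3.2 holds for every $n$ and all rates. For odd feedback, it reduces the general problem to excluding monotone solutions of the linear equation (3.2).

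## Appendix. Proof of Lemma 2.4

Let $\epsilon\le1/4$ and $\zeta=\pm2+i\xi$. We have
$$\int\rho(s)e^{-\zeta s}ds=\prod_j\frac{e^{\zeta/a_j}}{1+\zeta/a_j}.$$
For fixed $\zeta$ this equals $\exp(\zeta^2/2+O(\epsilon))$, since $\sum a_j^{-2}=1$ and $\sum a_j^{-3}\le\epsilon$. Its modulus is at most
$$C\prod_j\Bigl(1+\frac{\xi^2}{4a_j^2}\Bigr)^{-1/2}\le C\Bigl(1+\frac{\xi^4}{64}\Bigr)^{-1/2},$$
because $\sum_{i<j}a_i^{-2}a_j^{-2}\ge(1-\epsilon^2)/2\ge1/4$. By dominated convergence, the Fourier transforms of $e^{\mp2s}(\rho-\gamma)$ tend to zero in $L^1$. Fourier inversion proves the lemma. $\square$
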